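\documentclass[aps,amsmath,amssymb]{revtex4}
\begin{document}

\title{Nonlinearly Stable Vortex Solitons of Any Charge in Nonlocal Self-Focusing Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonlocal self-focusing response can stabilize vortex solitons of
{\em every} topological charge beyond the linear approximation. For a class of highly
nonlocal responses steeper than the parabolic one, the vortex of any charge and any power
is the unique ground state in a rotating frame, and it withstands arbitrary small
perturbations over an unlimited distance. For finite-range responses with a flat top,
high-power vortices of any charge have no growing modes, and they are nonlinearly stable
over a number of diffraction lengths that increases algebraically with the power.
\end{abstract}

\maketitle

A ring-shaped beam with a phase singularity can trap itself in a self-focusing medium, but
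an azimuthal instability usually splits it into filaments~\cite{book}. Yakimenko,
Zaliznyak, and Kivshar~\cite{YZK} found numerically that a diffusive nonlocal response
removes this instability for the charge $m=1$, while the charges $m=2,3$ stay unstable.
Vortex rings were then observed in a thermal medium~\cite{exp}. Further computations gave
stable vortices with $m\le2$ in thermal cylinders~\cite{KVT}, and stable multi-charge
vortices for a Gaussian response~\cite{Gauss}. These conclusions rest on linear spectra and
on simulations of particular inputs. However, a vortex without growing linear modes can
still be destroyed by nonlinear coupling to radiation~\cite{CM}. To our knowledge,
nonlinear stability of a scalar bright vortex in a uniform nonlocal medium has been proved
only for the exactly parabolic response of the Snyder--Mitchell type~\cite{SM}. There the
equation reduces to a linear oscillator, and Maeda and Masaki~\cite{MM} obtained stable
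excited states from its explicit solution.

In this Letter, we prove nonlinear stability of vortices of arbitrary charge in uniform
media that have no such reduction. The perturbations are not required to have any symmetry.
We treat first a class of highly nonlocal responses, for which the result holds at all
powers and all distances, and then responses of finite range. The latter include
super-Gaussian responses and a medium built from four diffusion equations of the kind used
in Ref.~\cite{YZK}. The single diffusion equation and the Gaussian response are not
covered, for a reason explained at the end.

Several of our tools come from other fields. Convexity of power-law interaction energies at
a fixed center of mass is due to Lopes~\cite{Lopes}. Convexity of energy levels in the
angular momentum is known from the work of Martin and Stubbe on potential models
(see~\cite{GM}); we prove the planar version that we need. Steep external traps are known
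to stabilize multiply quantized vortices in condensates~\cite{Lundh}, and convexity in the
density has been applied to rotating trapped gases~\cite{Seiringer}. Two-point virial
identities were introduced in scattering theory~\cite{CKSTT}. The new steps are to show
that a vortex creates a waveguide of the required shape without any trap, and to construct
a substitute for the angular momentum that works when the response has a finite range.

The beam envelope $\Psi(x,z)$, with $x\in\mathbb{R}^2$ and $r=|x|$, obeys
\begin{equation}\label{nls}
i\partial_z\Psi+\Delta\Psi+\theta\Psi=0,\qquad \theta=R*|\Psi|^2 .
\end{equation}
The model $\alpha^2\theta-\Delta\theta=|\Psi|^2$ of Ref.~\cite{YZK} has
$R=K_0(\alpha r)/2\pi$. A constant added to $R$ only shifts the phase, so we write
$\theta=-W*|\Psi|^2$ with $W={\rm const}-R$. Let $I=|\Psi|^2$,
$j={\rm Im}(\Psi^*\nabla\Psi)$, and $x^\perp=(-x_2,x_1)$. The power, momentum, angular
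momentum, and Hamiltonian are
\[
P=\int I,\quad \Pi=\int j,\quad M=\int x^\perp\!\cdot j,\quad
H=\int|\nabla\Psi|^2+\tfrac12D(I,I),
\]
where $D(I,I')=\iint W(x-y)I(x)I'(y)$. The centroid $X=P^{-1}\int xI$ moves with the
velocity $2\Pi/P$. A beam with $X=0$ is called centered. We use the norm
\[
\|u\|_W^2=\int\left[|\nabla u|^2+(1+W)|u|^2\right]
\]
and denote by $\mathcal X$ the space on which it is finite. Positive constants $c$ and $C$
may change from line to line, and they never depend on $z$.

We call a response {\em superparabolic} if $\Delta W$ is subharmonic and not constant, and
\begin{equation}\label{class}
W(x)=ar^2+br^4+\int\Phi(q\cdot x)\,d\nu(q),\qquad \Phi(t)=\cos t-1+\tfrac12t^2 .
\end{equation}
Here $a,b\ge0$, and $\nu\ge0$ is a rotation-invariant measure with
$\int\min(|q|^2,|q|^4)\,d\nu<\infty$. The main examples are $W=r^p$ with $2<p\le4$; for
$p<4$ take $d\nu\propto|q|^{-2-p}d^2q$. Sums of such terms, with or without a parabolic
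term, also belong to the class. Like the parabola of Ref.~\cite{SM}, these functions
describe the center of a response much wider than the beam.

A finite-energy solution of Eq.~(\ref{nls}) means a weak solution, continuous in $L^2$ and
locally bounded in $\mathcal X$, that obeys the laws for $P$, $\Pi$, $M$, and $X$ and has
$H(z)\le H(0)$. We show below that one exists for all $z$ for every input in $\mathcal X$.
The charge is taken positive, since a reflection reverses its sign.

\medskip
{\bf Result A.} {\em Let $W$ be superparabolic, $m\ge1$, and $P>0$. There is exactly one
vortex soliton $Qe^{i\Lambda z}$ of power $P$ with $Q=\psi(r)e^{im\varphi}\in\mathcal X$
and $\psi>0$. Put $d(u)=\min_\gamma\|u-e^{i\gamma}Q\|_W$. For all $\Omega$ in a nonempty
open interval, the functional $F=H-\Omega M$ satisfies
\begin{equation}\label{main}
F(u)-F(Q)\ge c\,d(u)^2
\end{equation}
for every centered $u\in\mathcal X$ of power $P$. If $\delta=\|\Psi(\cdot,0)-Q\|_W$ is
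small enough, every finite-energy solution satisfies
\begin{equation}\label{stab}
d\left(e^{-i\kappa\cdot x}\,\Psi(x+X(z),z)\right)\le C\delta\quad\text{for all }z,
\end{equation}
where $\kappa=\Pi/\!\int|\Psi|^2=O(\delta)$ is the tilt of the input.}
\medskip

We call a radial response $R\in C^1$ {\em flat-top} if $R(0)>0$, both $R$ and $R'$ decay
faster than any power, and $w(r)=R(0)-R(r)$ is positive for $r>0$ with
\begin{equation}\label{flat}
rw'(r)/w(r)\to p\in(2,4]\quad\text{as } r\to0 .
\end{equation}
One example is $R=\exp(-r^p)$. Another is the diffusive medium
\begin{equation}\label{chain}
\theta_k-\Delta\theta_k=\theta_{k-1}\quad(k=1,\dots,4),\qquad
\theta_0=|\Psi|^2,\qquad\theta=3\theta_4-\theta_3 .
\end{equation}
The Green's functions for $\theta_3$ and $\theta_4$ are $r^2K_2/16\pi$ and $r^3K_3/96\pi$.
Hence $R=(32\pi)^{-1}\int_r^\infty t^3K_0(t)\,dt$, which is positive, decreasing, and
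flat-top with $p=4$.

At a large power $P$, define the small length $\ell$ by $P\ell^2w(\ell)=1$. We measure $x$
in units of $\ell$, $z$ in units of the diffraction length $\ell^2$, and $\Psi$ in units of
$\sqrt P/\ell$. This gives Eq.~(\ref{nls}) with unit power and the kernel
\[
W_\ell(x)=S\,w(\ell r),\qquad S=1/w(\ell)=P^{\,p/(p+2)+o(1)} .
\]
By Eq.~(\ref{flat}), $W_\ell\to r^p$ locally uniformly as $P\to\infty$. The kernel $W_\ell$
and its gradient are bounded, so the initial-value problem is globally well posed in
$H^1$~\cite{Caz}.

\medskip
{\bf Result B.} {\em Let $R$ be flat-top and $m\ge1$. For all large $P$ there is a nodeless
vortex soliton $Q_\ell$ of charge $m$. As $P\to\infty$, it tends in $H^1$ to the unit-power
vortex $Q$ of the response $W=r^p$. Moreover:

{\rm(i)} For all large $P$, no linear perturbation mode of $Q_\ell$ has a nonzero growth
rate, whatever its azimuthal number.

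{\rm(ii)} For any $\epsilon,T>0$ there are $\delta,P_0>0$ such that $P>P_0$ and
$\|\Psi(\cdot,0)-Q_\ell\|_{W_\ell}\le\delta$ imply}
\[
\inf_{\gamma,y}\|\Psi(\cdot+y,z)-e^{i\gamma}Q_\ell\|_{H^1}\le\epsilon
\quad\text{\em for }0\le z\le TS .
\]
\medskip

We begin with the stationary vortices for a superparabolic response. The function $\Phi$ is
convex, and $\Phi(2t)\le16\Phi(t)$ because $\Phi''(2t)\le4\Phi''(t)$. Thus $W$ is a convex
radial $C^2$ function with $W(2x)\le16W(x)$, and so
\begin{equation}\label{doubling}
W(x+y)\le8[W(x)+W(y)],\qquad r|\nabla W|\le15W .
\end{equation}
A nonconstant radial subharmonic function on the plane increases to infinity. Applied to
$\Delta W$, this gives $W/r^2\to\infty$. Therefore $\mathcal X$ is compactly embedded in
$L^2$ with the weight $1+r^2$. For a centered beam, Jensen's inequality and
Eq.~(\ref{doubling}) give
\begin{equation}\label{jensen}
PW\le W*I\le8PW+8\int WI ,
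\end{equation}
so that $H$ and $P$ bound the norm $\|\cdot\|_W$. By compactness and Fatou's lemma, $H$
attains its minimum among the fields $\psi(r)e^{im\varphi}$ of power $P$. Replacing $\psi$
by $|\psi|$ and using the radial equation, we obtain a vortex with $\psi>0$.

Let $Q$ be any vortex in $\mathcal X$ with $\psi>0$, and let $V=W*\psi^2$ be the potential
that it induces. For $k=0,1,\dots$, denote by $E_k$ and $f_k>0$ the lowest eigenvalue and
eigenfunction of
\[
h_k=-\frac{d^2}{dr^2}-\frac1r\frac d{dr}+\frac{k^2}{r^2}+V .
\]
Then $\psi\propto f_m$ and $\Lambda=-E_m$. The eigenfunctions and their derivatives decay
faster than any exponential. We claim that the level spacing grows with the charge:
\begin{equation}\label{levels}
0<E_k-E_{k-1}<E_{k+1}-E_k\qquad(k\ge1).
\end{equation}

To prove this, put $s=r^2$. The function $\Delta V=(\Delta W)*\psi^2$ is positive, radial,
and subharmonic, so it does not decrease with $r$. Since $4V_s$ is the average of
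$\Delta V$ over $[0,s]$, the derivative $V_s$ is positive and nondecreasing. Write
$f_k=r^kg(s)$ and $\eta=-2g_s/g$. The eigenvalue equation takes the two forms
\begin{equation}\label{riccati}
4(s^{k+1}g_s)_s=s^k(V-E_k)g,\qquad V-E_k=s\eta^2-2s\eta_s-2(k+1)\eta .
\end{equation}
The function $s^{k+1}g_s$ vanishes at $0$ and $\infty$, and its derivative changes sign
once, from minus to plus. Hence $\eta>0$. Next, $Y=s^{k+2}g^2\eta_s$ also vanishes at $0$
and $\infty$, and differentiation of the second form gives
\[
Y_s=\tfrac12s^{k+1}g^2(\eta^2-V_s).
\]
Suppose that $Y<0$ on an interval at whose ends $Y=0$. There $\eta$ decreases, so
$\eta^2-V_s$ decreases, and $Y_s$ can change sign only from plus to minus. This forces
$Y\ge0$, a contradiction. Thus $\eta$ is nondecreasing. It is not constant, because $V$ is
not parabolic.

Direct substitution shows that $(h_l-E_k)(r^lg)=2(l-k)\eta\,r^lg$. Projecting this identity
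on $f_l$ for $l=k\pm1$, we find
\[
E_{k+1}-E_k=2\langle\eta\rangle_+,\qquad E_k-E_{k-1}=2\langle\eta\rangle_- ,
\]
where $\langle\cdot\rangle_\pm$ are averages with the weights $f_{k\pm1}r^{k\pm1}g\,r\,dr$.
The Wronskian $r(f_{k+1}'f_{k-1}-f_{k+1}f_{k-1}')$ vanishes at $0$ and $\infty$. Its
derivative is $r(4k/r^2-E_{k+1}+E_{k-1})f_{k+1}f_{k-1}$, which changes sign once, from plus
to minus. The Wronskian is therefore positive, and the ratio $r^2f_{k+1}/f_{k-1}$ of the
two weights strictly increases. Since $\eta$ is positive, nondecreasing, and not constant,
$\langle\eta\rangle_+>\langle\eta\rangle_->0$. This proves Eq.~(\ref{levels}).

We turn to stability. Equation~(\ref{levels}) allows us to choose
$E_m-E_{m-1}<\Omega<E_{m+1}-E_m$, and it then gives
\begin{equation}\label{gap}
E_{|k|}-E_m-\Omega(k-m)>0\quad\text{for all integers }k\ne m .
\end{equation}
Consider the operator $A=-\Delta+V-E_m-\Omega(-i\partial_\varphi-m)$. By
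Eq.~(\ref{jensen}) and the bound
$|\Omega M(u)|\le\frac12\int(|\nabla u|^2+\Omega^2r^2|u|^2)$, its quadratic form is
equivalent to $\|u\|_W^2$ after a multiple of $\|u\|_2^2$ is added. Its spectrum is
therefore discrete. By Eq.~(\ref{gap}), $A\ge0$, and its kernel is spanned by $Q$. Hence
$\langle u,Au\rangle\ge c\|u_\perp\|_W^2$, where $u_\perp$ is the part of $u$ orthogonal to
$Q$ in $L^2$. If $u$ has power $P$, then $u=te^{i\gamma}Q+u_\perp$ with $0\le t\le1$ and
$1-t\le1-t^2\le\|u_\perp\|_2/\sqrt P$. It follows that
$\langle u,Au\rangle\ge c\,d(u)^2$.

Put $\sigma=|u|^2-\psi^2$. The interaction energy is quadratic in the intensity, so for $u$
of power $P$ we have the exact identity
\begin{equation}\label{identity}
F(u)-F(Q)=\langle u,Au\rangle+\tfrac12D(\sigma,\sigma).
\end{equation}
If $u$ is centered, then $\int\sigma=0$ and $\int x\sigma=0$. The constant and quadratic
terms of Eq.~(\ref{class}) then drop out of $D(\sigma,\sigma)$, and
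\begin{equation}\label{positive}
D(\sigma,\sigma)=2b\Big(\int r^2\sigma\Big)^2+4b\sum_{k,l}\Big(\int x_kx_l\sigma\Big)^2
+\int\Big|\int e^{iq\cdot x}\sigma\Big|^2d\nu(q)\ge0 .
\end{equation}
The order of integration may be changed because $\Phi\ge0$ and $\int(1+W)|\sigma|<\infty$.
This proves Eq.~(\ref{main}). Two nodeless vortices with the same $m$ and $P$ have the same
$M$. Applying Eq.~(\ref{main}) to each of them and adding, we see that they coincide.

Now let $\Psi$ be a finite-energy solution as in Result A. The Galilean transform
$v=e^{-i\kappa\cdot x-i|\kappa|^2z}\Psi(x+X(z),z)$ is also such a solution, and it is
centered for all $z$. Since $X(0)$ and $\kappa$ are $O(\delta)$, we have
$\|v(0)-Q\|_W\le C\delta$. The power of $v$ is $(1+\mu)P$ with $|\mu|\le C\delta$. For
$u=v/\sqrt{1+\mu}$,
\[
F(u)+\tfrac12\mu D(|u|^2,|u|^2)=F(v)/(1+\mu),
\]
and the right-hand side does not exceed its initial value. The norm $\|u\|_W$ is bounded by
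the energy. Thus Eq.~(\ref{doubling}) gives
$|D(|u|^2,|u|^2)-D(\psi^2,\psi^2)|\le Cd(u)$, and Eq.~(\ref{identity}) gives
$F(u(0))-F(Q)\le C\delta^2$. Together with Eq.~(\ref{main}), these bounds yield
\[
c\,d(u(z))^2\le C\delta^2+C\delta\,d(u(z)),
\]
which implies Eq.~(\ref{stab}).

To construct finite-energy solutions, it suffices to take an input with $X=\Pi=0$. Put
$W_n=\min(W,nr^2)=nr^2+B_n$, where $B_n$ is Lipschitz and compactly supported. The equation
\[
i\partial_z\Psi_n=-\Delta\Psi_n+nPr^2\Psi_n+(B_n*|\Psi_n|^2)\Psi_n
\]
is a harmonic oscillator with a locally Lipschitz nonlinearity, and it has global solutions
in its energy space~\cite{Caz}. They stay centered, since $B_n$ exerts no net force. Up to
a phase they solve Eq.~(\ref{nls}) with the kernel $W_n$, and they conserve $P$, $M$, and
the corresponding Hamiltonian, which is at most $H(0)$. Since $W_n\ge r^2-C$, half of the
power stays in a fixed disk. Integrating $W_n(x)\le16[W_n(x-y)+W_n(y)]$ against the
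intensity at $x$, and at $y$ in this disk, we bound $\|\Psi_n\|_{W_n}$ uniformly in $n$ and
$z$. By the Arzel\`a--Ascoli theorem, a subsequence converges at every $z$, weakly in $H^1$
and strongly in $L^2$ with the weight $1+r^2$. So $P$, $\Pi$, $M$, and $X$ pass to the
limit, and $H(z)\le H(0)$. The potentials $W_n*|\Psi_n|^2$, minus their values at $x=0$,
converge locally uniformly, because $r|\nabla W_n|\le15W_n$ makes distant sources
negligible. The subtracted values affect only the phase, so the limit is a finite-energy
solution. We do not need its uniqueness. Result A is proved.

For a response of finite range, $F$ is not bounded below, because a weak distant wave can
carry any angular momentum. We therefore modify $M$. From now on $Q$, $\Omega$, $H$, and $F$
refer to $W=r^p$ with unit power. The subscript $\ell$ refers to $W_\ell$, and the constants
do not depend on $\ell$. Fix $\beta$ and $p'$ with $2<2\beta<p'<p$, and put
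$r_1=\ell^{-\beta}$. Integration of Eq.~(\ref{flat}), together with the decay of $R$ and
$R'$, gives for small $\ell$
\begin{equation}\label{bounds}
\begin{gathered}
c\min(r,1/\ell)^{p'}\le W_\ell\le Cr^5\quad(r\ge1),\qquad W_\ell\ge cS\quad(r\ge1/\ell),\\
W_\ell(x+y)\le C[W_\ell(x)+W_\ell(y)],\\
r|\nabla W_\ell|\le CW_\ell\le CS,\qquad r|\nabla W_\ell|\le1\quad(r\ge r_1/2).
\end{gathered}
\end{equation}

Consider the smooth odd vector field $\chi(r)x^\perp+\xi(r)x/r$. Here $\chi=1$ for $r\le2$
and $\chi=0$ for $r\ge3$. The function $\xi$ vanishes for $r\le1$, has $\xi'>0$ for
$1<r<4$, and is constant for $r\ge4$. In the polar frame the symmetric part of the gradient
of this field is
\[
\begin{pmatrix}\xi'&r\chi'/2\\ r\chi'/2&\xi/r\end{pmatrix}.
\]
We multiply $\xi$ by a constant large enough to make this matrix nonnegative. Let $Z(x)$ be
$r_1$ times this field evaluated at $x/r_1$. Then $Z=x^\perp$ for $r\le r_1$,
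$|\nabla Z|\le C$, and $|Z|\le C\zeta$, where $\zeta=\min(r,r_1)$. Define
\begin{equation}\label{newM}
\mathcal M=\iint Z(x-y)\cdot j(x)\,I(y),\qquad F_\ell=H_\ell-\Omega\mathcal M,\qquad
\tau=\iint_{|x-y|\ge1/\ell}I(x)I(y).
\end{equation}
All three quantities are translation invariant. For a compact beam of unit power,
$\mathcal M$ is the angular momentum about the centroid, and $\tau$ measures the power that
has left the core.

We need the following compactness property. Let $\ell=\ell_n\to0$ and $\|u_n\|_2\to1$, with
$H_\ell(u_n)$ bounded. Then, after translations and along a subsequence, $u_n$ converges in
$L^2$ and weakly in $H^1$ to a centered $u\in\mathcal X$, and
\begin{equation}\label{liminf}
\mathcal M(u_n)\to M(u),\qquad
\liminf\,[F_\ell(u_n)-cS\tau(u_n)]\ge F(u)\ge F(Q)+c\,d(u)^2 .
\end{equation}
Indeed, the energy bound gives a point where $W_\ell*|u_n|^2\le C$, and we move this point
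to the origin. By Eq.~(\ref{bounds}),
\[
\int_{r>\rho}\zeta^2|u_n|^2\le C\left(\rho^{2-p'}+\ell^{\,p'-2\beta}\right)
\qquad(\rho\ge1).
\]
This bound gives compactness in $L^2$. With $|Z(x-y)|\le C[\zeta(x)+\zeta(y)]$ and
$|j|\le|u_n||\nabla u_n|$, it also makes the regions $|x|>\rho$ and $|y|>\rho$ contribute
little to $\mathcal M$. In the remaining region $Z(x-y)=(x-y)^\perp$ for large $n$, the
intensity converges in $L^1$, and the current converges weakly. Thus $\mathcal M(u_n)$
tends to the angular momentum of $u$ about its centroid, which one more translation puts at
the origin. The pairs with $|x-y|\ge1/\ell$ contribute at least $cS\tau$ to $H_\ell$. Lower
semicontinuity of the rest of $H_\ell$, and then Eq.~(\ref{main}), give
Eq.~(\ref{liminf}). If in addition $\limsup F_\ell(u_n)\le F(Q)$, then $u=e^{i\gamma}Q$ and
$H_\ell(u_n)\to H(u)$. In that case the kinetic energies converge, and so $u_n\to u$ in
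$H^1$.

We obtain $Q_\ell$ by minimizing $H_\ell$ over the fields $\psi(r)e^{im\varphi}$ of unit
power. On this set $H_\ell=\frac12SR(0)+J$, where
\[
J(u)=\int|\nabla u|^2-\tfrac12S\iint R(\ell|x-y|)\,|u(x)|^2|u(y)|^2 .
\]
Since $H_\ell(Q)\to H(Q)$ while $S\to\infty$, we have $\inf J<0$. Bounded radial sets in
$H^1$ are relatively compact in $L^4$~\cite{Caz}. Hence a minimizing sequence has a weak
limit $u$ with $J(u)\le\inf J$ and power $t\in(0,1]$. The inequality
$J(u/\sqrt t)\le J(u)/t$ forces $t=1$, so a minimizer $Q_\ell$ exists, and its profile can
be taken positive. Now apply the compactness property to $Q_\ell$. Its intensity is radial,
so the translations are bounded and can be omitted. The limit has charge $m$ and energy at
most $H(Q)$. Consequently,
\begin{equation}\label{Ql}
Q_\ell\to Q\ \text{in }H^1,\qquad \|Q_\ell\|_{W_\ell}\le C,\qquad F_\ell(Q_\ell)\to F(Q).
\end{equation}

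Next we examine linear perturbations. The vortex satisfies
$(-\Delta+V_\ell+\Lambda_\ell)Q_\ell=0$, where $V_\ell=W_\ell*|Q_\ell|^2\ge cW_\ell-C$ and
$|\Lambda_\ell|\le2H_\ell(Q_\ell)\le C$. Thus $V_\ell+\Lambda_\ell\ge2$ outside a fixed
disk. Multiplying the equation by $e^{2\min(r,\rho)}Q_\ell^*$, integrating, and letting
$\rho\to\infty$, we get $\int e^{2r}|Q_\ell|^2\le C$. It follows that $V_\ell\to V$ locally
uniformly and $\Lambda_\ell\to-E_m$. A small perturbation,
$\Psi=(Q_\ell+v)e^{i\Lambda_\ell z}$, obeys
\[
i\partial_zv=(-\Delta+V_\ell+\Lambda_\ell)v+(W_\ell*\sigma)Q_\ell,\qquad
\sigma=2\,{\rm Re}(Q_\ell^*v).
\]
Let $v_L$ be the part of $v$ proportional to $e^{i(m+L)\varphi}$. The equation couples
$v_L$ only to $v_{-L}$, and it conserves the angular momentum
$L(\|v_L\|_2^2-\|v_{-L}\|_2^2)$ of each such pair. It also conserves its own Hamiltonian,
and hence the form
\[
G_\ell(v)=\langle v,(-\Delta+V_\ell+\Lambda_\ell)v\rangle+\tfrac12D_\ell(\sigma,\sigma)
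-\Omega\sum_{|L|\le2m}L\|v_L\|_2^2 .
\]

For small $\ell$, this form is positive on all $v\ne0$ with $\langle Q_\ell,v\rangle=0$ and
$\int x\sigma=0$. Suppose otherwise, and take such $v_n$ with $\ell_n\to0$,
$\|v_n\|_2=1$, and $G_\ell(v_n)\le0$. The decay of $Q_\ell$ gives
$|D_\ell(\sigma,\sigma)|\le C$, so $\|v_n\|_{W_\ell}\le C$. A subsequence converges in
$L^2$ to some $v\ne0$ that obeys the same constraints with $Q$ in place of $Q_\ell$. The
terms $D_\ell(\sigma,\sigma)$ converge, and their limit is nonnegative by
Eq.~(\ref{positive}). By lower semicontinuity,
\[
\sum_{|L|\le2m}\langle v_L,(h_{|m+L|}-E_m-\Omega L)v_L\rangle
+\sum_{|L|>2m}\langle v_L,(h_{|m+L|}-E_m)v_L\rangle\le0 .
\]
The operators with $0<|L|\le2m$ are strictly positive by Eq.~(\ref{gap}). Those with
$|L|>2m$ are strictly positive because $|m+L|>m$. Hence $v$ is a multiple of $Q$, which
contradicts $\langle Q,v\rangle=0$.

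A mode with a nonzero growth rate tends to zero as $z\to-\infty$ or as $z\to+\infty$. The
quantities $G_\ell$ and $\int\sigma$ are conserved, and $\int x\sigma$ is an affine
function of $z$ by the centroid law. So all three vanish on such a mode. None of them
changes when a real multiple of $iQ_\ell$ is added to $v$. By the positivity just proved,
the mode is a real multiple of $iQ_\ell$. This solution is stationary, so the mode is zero.
Part (i) follows.

For the nonlinear evolution we use the local conservation laws
\[
\partial_zI=-2\,{\rm div}\,j,\qquad
\partial_zj_l=-2\partial_kT_{kl}+\tfrac12\partial_l\Delta I-I\,\partial_l(W_\ell*I),
\]
where $T_{kl}={\rm Re}(\partial_k\Psi^*\partial_l\Psi)$ and repeated indices are summed.
With $\Sigma$ the symmetric part of $\nabla Z$, they give
\begin{equation}\label{virial}
\begin{aligned}
\frac{d\mathcal M}{dz}={}&\iint\Sigma_{kl}(x-y)
\left[T_{kl}(x)I(y)+T_{kl}(y)I(x)-2j_k(x)j_l(y)\right]\\
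&-\frac12\iint(\Delta\,{\rm div}\,Z)(x-y)\,I(x)I(y)\\
&-\frac12\iiint[Z(x-y)-Z(x'-y)]\cdot\nabla W_\ell(x-x')\,I(x)I(x')I(y).
\end{aligned}
\end{equation}
The identity is derived for $H^2$ inputs and extends to $H^1$ by continuity. Its first line
is nonnegative, because $\Sigma\ge0$ and $(e\cdot j)^2\le I\,|e\cdot\nabla\Psi|^2$ for
every real vector $e$. The second line is $O(\tau)$, since $\Delta\,{\rm div}\,Z$ is
bounded and vanishes for $r\le r_1$.

In the third line, the integrand vanishes when both $x$ and $x'$ lie within $r_1$ of $y$,
because the force is central. Elsewhere its kernel is at most
$C|x-x'||\nabla W_\ell(x-x')|$. For solutions with power close to one and bounded energy,
$S\tau\le C$. By the definition of $\tau$, some disk $B$ of radius $1/\ell$ contains all
but $C\tau$ of the power. By Eq.~(\ref{bounds}), the triples with $y\notin B$ contribute at
most $C\tau D_\ell(I,I)\le C\tau$. If $y\in B$, at least one of $x$ and $x'$ is farther
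than $r_1$ from $y$, and so lies outside $B$. The triples with both outside contribute at
most $CS\tau^2\le C\tau$. If one of them is inside, then $|x-x'|\ge r_1/2$, the kernel is
bounded, and the contribution is again at most $C\tau$. Since $H_\ell$ is conserved and
$\Omega>0$, we obtain
\begin{equation}\label{drift}
dF_\ell/dz\le C\tau .
\end{equation}

Suppose now that part (ii) fails for some $\epsilon$ and $T$. Then there are
$\ell_n\to0$, $\delta_n\to0$, and solutions $\Psi_n$ that violate its conclusion at some
$z_n\le TS$. Put $\mathcal E_n(z)=F_\ell(\Psi_n(z))-F(Q)$. By Eq.~(\ref{bounds}) and
$\zeta^2\le C(1+W_\ell)$, both $H_\ell$ and $\mathcal M$ are Lipschitz on bounded sets of
the norm $\|\cdot\|_{W_\ell}$, uniformly in $\ell$. So the energies are bounded, and
Eq.~(\ref{Ql}) gives $\mathcal E_n(0)\to0$. Equation~(\ref{liminf}) applies to $\Psi_n$ at
any sequence of distances. Hence $cS\tau\le\mathcal E_n(z)+\mu_n$ for all $z$, with
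constants $\mu_n\to0$. Equation~(\ref{drift}) and Gronwall's inequality now give
\[
\mathcal E_n(z_n)+\mu_n\le[\mathcal E_n(0)+\mu_n]\,e^{CT}\to0 .
\]
By the compactness property, a subsequence of translates of $\Psi_n(z_n)$ converges to
$e^{i\gamma}Q$ in $H^1$. This contradicts the choice of $z_n$ and completes the proof of
Result B.

The two terms of Eq.~(\ref{identity}) show how the stabilization works. A breakup that
keeps the angular momentum must send light to both higher and lower charges. In a waveguide
steeper than a parabola this costs energy, by Eq.~(\ref{levels}). In a local medium the
cost is repaid by the clustering of the intensity. Here clustering about a fixed centroid
costs energy as well, by Eq.~(\ref{positive}). When the range is finite, light can escape,
but it must climb out of a well whose depth is of order $S$. Its free motion outside only
lowers $F_\ell$, up to the small error in Eq.~(\ref{drift}).

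Both ends of the range $2<p\le4$ are sharp for the ground-state property~(\ref{main}). For
$p=2$ the levels are equidistant, and no vortex is an isolated minimizer. If $W=o(r^2)$ at
infinity, as for the diffusive and Gaussian responses, a ring of radius $\rho$, unit width,
and charge close to $\Omega\rho^2/2$ has $F=-[\frac14P\Omega^2+o(1)]\rho^2$. So $F$ has no
minimum for $\Omega\ne0$. For $W=r^p$ with $p>4$, a centered beam of unit power has
\[
F=\int\left|(\nabla-\tfrac i2\Omega x^\perp)u\right|^2
+\frac12\iint\left(|x-y|^p-\tfrac14\Omega^2|x-y|^2\right)I(x)I(y).
\]
If vortices of arbitrarily large charge were minimizers, their values of $|\Omega|$ would
tend to infinity. On the length scale $|\Omega|^{2/(p-2)}$ the second term is of order
$|\Omega|^{2p/(p-2)}$. The first term is nonnegative, and it is $O(\Omega^2)$ for three
suitably tilted spots of fixed shape. A subsequence of the rescaled intensities would
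therefore converge to a rotation-invariant probability measure minimizing
$\iint(|x-y|^p-\frac14|x-y|^2)$. This is impossible: for $p>4$, the only minimizers are
three equal point masses at the vertices of an equilateral triangle~\cite{DLM}.

In conclusion, nonlocality can stabilize bright vortex solitons of any charge in a uniform
self-focusing medium, and it can do so at the nonlinear level. For superparabolic responses
we have proved stability at every power and over an unlimited distance. For flat-top
responses of finite range, such as the diffusive medium~(\ref{chain}), we have proved at
high power the absence of growing modes and nonlinear stability over
$P^{\,p/(p+2)+o(1)}$ diffraction lengths. We have not computed the threshold power, and we
make no claim about longer distances in the finite-range case. The results single out a
flat top of the response as a property to seek in media intended to guide vortices of high
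charge.

\begin{thebibliography}{99}

\bibitem{book} Yu.S. Kivshar and G.P. Agrawal, {\em Optical Solitons: From Fibers to
Photonic Crystals} (Academic Press, San Diego, 2003).

\bibitem{YZK} A.I. Yakimenko, Yu.A. Zaliznyak, and Yu. Kivshar, Phys. Rev. E {\bf 71},
065603 (2005); arXiv:nlin/0411024.

\bibitem{exp} C. Rotschild, O. Cohen, O. Manela, M. Segev, and T. Carmon, Phys. Rev. Lett.
{\bf 95}, 213904 (2005).

\bibitem{KVT} Y.V. Kartashov, V.A. Vysloukh, and L. Torner, Opt. Express {\bf 15}, 9378
(2007); arXiv:0707.2287.

\bibitem{Gauss} D. Briedis, D.E. Petersen, D. Edmundson, W. Kr\'olikowski, and O. Bang,
Opt. Express {\bf 13}, 435 (2005); A.I. Yakimenko, V.M. Lashkin, and O.O. Prikhodko,
arXiv:nlin/0602016; see also S. Skupin, O. Bang, D. Edmundson, and W. Kr\'olikowski, Phys.
Rev. E {\bf 73}, 066603 (2006).

\bibitem{CM} This was shown for local media, under spectral hypotheses that include a Fermi
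golden rule, by S. Cuccagna and M. Maeda, J. Nonlinear Sci. {\bf 26}, 1851 (2016).

\bibitem{SM} A.W. Snyder and D.J. Mitchell, Science {\bf 276}, 1538 (1997).

\bibitem{MM} M. Maeda and S. Masaki, Differential Integral Equations {\bf 26}, 731 (2013);
arXiv:1109.2653.

\bibitem{Lopes} O. Lopes, Commun. Pure Appl. Anal. {\bf 18}, 2265 (2019); arXiv:1706.04070.

\bibitem{GM} H. Grosse and A. Martin, {\em Particle Physics and the Schr\"odinger Equation}
(Cambridge University Press, Cambridge, 1997).

\bibitem{Lundh} E. Lundh, Phys. Rev. A {\bf 65}, 043604 (2002).

\bibitem{Seiringer} R. Seiringer, Commun. Math. Phys. {\bf 229}, 491 (2002).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Commun. Pure
Appl. Math. {\bf 57}, 987 (2004).

\bibitem{Caz} T. Cazenave, {\em Semilinear Schr\"odinger Equations} (American Mathematical
Society, Providence, 2003).

\bibitem{DLM} C. Davies, T. Lim, and R.J. McCann, {\em Classifying minimum energy states
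for interacting particles: regular simplices}, arXiv:2109.07091.

\end{thebibliography}
\end{document}
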